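\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Stellar}{Stellar}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Lefschetz Properties of Joins, Subdivisions and Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babson and Nevo showed that join, connected sum and stellar subdivision preserve the strong-Lefschetz property of homology spheres. We give a short proof by linear algebra, based on treating this property as a surjectivity condition, which passes to quotients and extensions. For barycentric subdivisions we obtain more: in characteristic zero they are strong-Lefschetz whether or not the original homology sphere is.
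\end{abstract}

\section{Introduction}\label{sec:intro}

McMullen's $g$-conjecture \cite{McMullen} predicts the possible face numbers of simplicial spheres. Since Stanley's work on polytopes \cite{Stanley80}, it has been approached through a Lefschetz property of face rings. This note concerns the behavior of that property under the standard ways of building new spheres from old ones.

Fix a field $\F$. A $(d-1)$-dimensional simplicial complex $K$ is a \emph{homology sphere} over $\F$ if for each face $F$, the empty one included, the link $\lk(F,K)$ has the $\F$-homology of a sphere of dimension $d-1-|F|$. An integral homology sphere is one over every field. Let $A$ be a polynomial ring over $\F$ with a variable $x_w$ for each vertex $w$, and possibly further variables. Write $x_G=\prod_{w\in G}x_w$. The \emph{face ring} is $\F[K]=A/I_K$, where $I_K=(x_G: G\notin K)$. For a sequence $\Theta$ of $d$ linear forms put $H(K)=\F[K]/(\Theta)$. If $H(K)$ is finite dimensional, $\Theta$ is a \emph{linear system of parameters} (l.s.o.p.). A homology sphere $K$ is \emph{strong-Lefschetz} (SL) if there are an l.s.o.p.\ $\Theta$ and a linear form $\omega$ such that
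\[
\omega^{d-2i}:H(K)_i\longrightarrow H(K)_{d-i}
\]
is bijective for $0\le i\le d/2$. We then call $(\Theta,\omega)$ an \emph{SL pair}.

We denote join by $*$, connected sum by $\#$, stellar subdivision at $F$ by $\Stellar(F,K)$, and barycentric subdivision by $\sd K$. We prove the following form of the main theorem of Babson and Nevo \cite[Theorem 1.2]{BN}.

\begin{theorem}\label{thm:main}
Let $K$ and $L$ be homology spheres over $\F$, and let $F$ be a nonempty face of $K$.

(1) If $\chr\F=0$ and $K,L$ are SL, then $K*L$ is an SL homology sphere.

(2) If $K,L$ are SL and of equal dimension, then $K\#L$ is an SL homology sphere. Here $\F$ is arbitrary, except that for $\F=\F_2$ the SL pair is taken over $\F_4$.

(3) If $\chr\F=0$ and $K,\lk(F,K)$ are SL, then $\Stellar(F,K)$ is an SL homology sphere.

(4) If $\chr\F=0$, then $\sd K$ is an SL homology sphere.
\end{theorem}

\begin{remarks}
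(1) In \cite{BN}, part (3) is stated over $\mathbb R$. Part (2) is stated there for any field and proved for infinite fields, as generic forms are needed. We also cover the finite fields, with no extension of scalars except for $\F_2$. We do not know whether that one extension can be avoided.

(2) Part (4) is stated in \cite{BN} for $K$ that is SL over $\mathbb R$, as a consequence of (3). The deduction given there uses that all links in $K$ are SL too. Our argument needs no Lefschetz hypothesis on $K$ or its links. Weaker Lefschetz properties of barycentric subdivisions, for more general complexes, appear in \cite{KN,MY,AY}. We have not found (4) in the literature.

(3) The SL property is now known in characteristic two, and for $\F_2$-homology spheres in characteristic zero; see \cite{Adiprasito,PP,APP,KX}. We use none of these results. Nor do they contain Theorem \ref{thm:main}: Adiprasito and Hakavuori \cite{AH} show that a rational homology sphere may fail even the weak-Lefschetz property in characteristic zero.
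\end{remarks}

The proof in \cite{BN} derives (1) from the Lefschetz theorem for polytopes. It derives (3) from algebraic shifting, rigidity theory, and a reduction to the weak-Lefschetz property. Shorter routes are known. Part (1) follows from the representation theory of $\mathfrak{sl}_2$, as in Watanabe \cite{Watanabe}. Given (1), part (3) follows from a result of Murai \cite[Proposition 3.2]{Murai}, proved by a Gr\"obner degeneration. It also follows from \cite[Theorem 8.5]{IMMSW}, where blow-ups of Gorenstein algebras are placed in flat families.

We too prove (3) by passing to a limit, and our limit ring is the one used by B\"ohm and Papadakis \cite{BP}. The simplification comes from asking only for surjectivity throughout; Murai does this in the last step of his proof. It is then enough to bound the limit ring from above. We need no flatness, initial ideals or regular sequences, and we never compute the Hilbert function of the limit. In the same way, (1) reduces to counting the zeros of a binary form.

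We take for granted the following standard facts about a homology $(d-1)$-sphere $K$. See \cite[Chapters II and III.2]{StanleyBook}, and also \cite[Section 2]{AH} for (a) and (b).
\begin{itemize}
\item[(a)] $\Theta$ is an l.s.o.p.\ iff it restricts to $d$ independent forms on every facet. In that case $H(K)$ is spanned by the monomials $x_G$ with $G\in K$.
\item[(b)] For an l.s.o.p., $\dim H(K)_i$ is the entry $h_i(K)$ of the $h$-vector. The space $H(K)_d$ is one dimensional and is spanned by $x_\sigma$ for any facet $\sigma$. The product $H(K)_i\times H(K)_{d-i}\to H(K)_d$ is a perfect pairing.
\item[(c)] Links and subdivisions of homology spheres are homology spheres. So are joins and connected sums, by the K\"unneth formula and the Mayer--Vietoris sequence applied to each link.
\end{itemize}
By (c), only the SL assertions in Theorem \ref{thm:main} need proof.

Section \ref{sec:join} sets up the surjectivity condition and proves part (1). Sections \ref{sec:stellar} and \ref{sec:bary} prove parts (3) and (4), and Section \ref{sec:sum} proves part (2).

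\section{Strong-Lefschetz, surjectivity and join}\label{sec:join}

Let $M$ be a graded $\F[\omega]$-module, with $\deg\omega=1$, and let $d$ be an integer. For $n>d/2$ put
\[
C_n(M)=M_n/\omega^{2n-d}M_{d-n}.
\]
Call $M$ \emph{$d$-onto} if $C_n(M)=0$ for all $n>d/2$. For example, $\F[\omega]/(\omega^{d+1})$ is $d$-onto. Raising all degrees by $j$ turns a $d$-onto module into a $(d+2j)$-onto module. An exact sequence $M'\to M\to M''\to0$ gives an exact sequence
\begin{equation}\label{eq:exact}
C_n(M')\longrightarrow C_n(M)\longrightarrow C_n(M'')\longrightarrow 0,
\end{equation}
so quotients and extensions of $d$-onto modules are $d$-onto.

For a homology $(d-1)$-sphere $K$, \emph{$(\Theta,\omega)$ is an SL pair iff $H(K)$ is $d$-onto}. Indeed, the case $n=d+1$ says that $H(K)_{d+1}=0$, so that $\Theta$ is an l.s.o.p., and then $\dim H(K)_n=\dim H(K)_{d-n}$ by (b).

\begin{lemma}\label{lem:tensor}
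Let $\chr\F=0$, and let $M$ and $N$ be finite dimensional. If $M$ is $d$-onto and $N$ is $e$-onto, then $M\otimes_\F N$ is $(d+e)$-onto for the operator $\omega\otimes1+1\otimes\omega$.
\end{lemma}

\begin{proof}
Take $0\ne m\in M$ of the lowest degree $p$. Then $p\le d/2$, as $m$ is not a multiple of $\omega$. For $n>d-p$ the space $M_n$ is an image of $M_{d-n}=0$. Hence $\F[\omega]m$ is a quotient of the $d$-onto module obtained from $\F[x]/(x^{d-2p+1})$ by raising degrees by $p$. The module $M/\F[\omega]m$ is $d$-onto and smaller than $M$. By (\ref{eq:exact}) and induction on dimension we may thus replace $M$, and likewise $N$, by a shifted truncated polynomial ring.

After shifting back, the claim is this: if $a,b\ge0$ and $k=2n-a-b>0$, then the ideal $(x^{a+1},y^{b+1},(x+y)^k)$ contains all forms of degree $n$ in $\F[x,y]$. Let $x,y$ act on $\F[X,Y]$ as $\partial/\partial X,\partial/\partial Y$. In characteristic zero this pairs forms of equal degree perfectly. So if the claim failed, a form $f(X,Y)\ne0$ of degree $n$ would be killed by all three generators. Then $f$ would vanish at the points $(1:0)$, $(0:1)$, $(1:1)$ to orders at least $n-a$, $n-b$, $n-k+1$. These numbers add up to $n+1$, which is impossible.
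\end{proof}

Differentiation is the classical tool for ideals generated by powers of linear forms; see \cite{EI,GS}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $(\Theta_K,\omega_K)$ and $(\Theta_L,\omega_L)$ be SL pairs, each in the variables of its own complex. For $\Theta=\Theta_K\cup\Theta_L$ we have $H(K*L)=H(K)\otimes_\F H(L)$. By Lemma \ref{lem:tensor}, $(\Theta,\omega_K+\omega_L)$ is an SL pair.
\end{proof}

\section{Strong-Lefschetz and stellar subdivisions}\label{sec:stellar}

In this section and the next, $\chr\F=0$. We use the semicontinuity of the rank of a matrix in the following form.
\begin{itemize}
\item[(S)] If the generators of a homogeneous ideal $Q\subseteq A$ depend polynomially on some parameters, then $\dim(A/Q)_n$ attains its minimum on a nonempty Zariski open set of parameters.
\end{itemize}
We apply this with $(\Theta,\omega)$ as the parameters. A \emph{generic} pair is one for which $\Theta$ is an l.s.o.p.\ of the finitely many $(d-1)$-complexes under discussion, and the finitely many dimensions under discussion are minimal. For a homology $(d-1)$-sphere $K$ and a generic pair, write
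\[
C_n(K)=C_n(H(K))=\big(A/(I_K,\Theta,\omega^{2n-d})\big)_n .
\]
It vanishes as soon as the right hand side vanishes for one pair. Thus $K$ is SL iff $C_n(K)=0$ for $d/2<n\le d$.

Let $\st(F,K)=\{G: G\cup F\in K\}$ be the closed star. Its face ring is the polynomial ring over $\F[\lk(F,K)]$ in the variables $x_w$, $w\in F$. So for a generic pair $\dim H(\st(F,K))_j=h_j(\lk(F,K))$ for all $j$, and
\begin{equation}\label{eq:star}
\lk(F,K)\text{ is SL}\quad\Longrightarrow\quad H(\st(F,K))\text{ is $(d-|F|)$-onto.}
\end{equation}
To see (\ref{eq:star}), add the variables $x_w$, $w\in F$, to the l.s.o.p.\ of an SL pair of the link, and apply (S).

Recall that $\Stellar(F,K)$ has one new vertex $v$. Its faces are the faces of $K$ not containing $F$, and the sets $G\cup\{v\}$ with $F\not\subseteq G\in\st(F,K)$. Theorem \ref{thm:main}(3) follows by applying the next proposition to every $n$.

\begin{proposition}\label{prop:stellar}
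Let $K$ be a homology $(d-1)$-sphere, let $F\neq\emptyset$ be a face whose link is SL, and let $d/2<n\le d$. If $C_n(K)=0$, then $C_n(\Stellar(F,K))=0$.
\end{proposition}

\begin{proof}
Let $A$ be the polynomial ring on the vertices of $K$. Put $T=\Stellar(F,K)$, $z=x_v$, $r=|F|$, $I=I_K$ and $J=I_{\st(F,K)}\supseteq I$. Then $I_T=(I,zJ,x_F)$ in $A[z]$.

If $x_G\in J$, then $x_{G\setminus F}\in J$. So for any scalar $c$, the substitution $x_w\mapsto x_w+cz$ ($w\in F$) changes each squarefree monomial generator of $(I,zJ)$ by an element of $(zJ)$. The same holds for its inverse, so it preserves $(I,zJ)$. Taking $c=1/t$ we get, for every $t\ne0$,
\[
\F[T]\cong A[z]/(I,zJ,p_t),\qquad\text{where } p_t=\prod_{w\in F}(z+tx_w).
\]
Choose a generic pair $(\Theta,\omega)$ in $A$, and regard $R_t=A[z]/(I,zJ,p_t,\Theta)$ as a module for the operator $\omega+z$. It suffices to find $t\neq0$ with $C_n(R_t)=0$. By (S), applied to the parameter $t$, it suffices to show that $C_n(R_0)=0$.

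Now $p_0=z^r$. Hence $R_0/zR_0=H(K)$, and $zR_0$ is killed by $J$ and by $z^{r-1}$. So $zR_0$ is a quotient of
\[
H(\st(F,K))\otimes_\F\F[z]/(z^{r-1})
\]
with degrees raised by one. By (\ref{eq:star}) and Lemma \ref{lem:tensor} it is $d$-onto, because $(d-r)+(r-2)+2=d$. As $C_n(K)=0$, the sequence (\ref{eq:exact}) gives $C_n(R_0)=0$.
\end{proof}

\section{Strong-Lefschetz and barycentric subdivision}\label{sec:bary}

Throughout this section, $d/2<n\le d$, $i=d-n$ and $k=n-i\geq 1$. We will see that subdividing a face $F$ with $n$ vertices kills the class of $x_F$ in $C_n$, and these classes span. The first step of the next proof is a variant, for symmetric forms, of the perturbation argument in \cite[Lemma 6.1]{Adiprasito}. Faces that are large relative to $d$ were studied for the weak-Lefschetz property in \cite{BP}.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of a homology $(d-1)$-sphere $T$. Assume that $\lk(v,T)$ is SL and that its $h$-vector satisfies $h_i-h_{i-1}\le1$. Then for a generic pair, $x_vH(T)_{n-1}\subseteq\omega^kH(T)_i$.
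\end{lemma}

\begin{proof}
Write $H=H(T)$ and identify $H_d$ with $\F$. Under the pairing (b), the image of $\omega^k:H_i\to H_n$ is the annihilator of its kernel. So we take $0\neq a\in H_i$ with $\omega^ka=0$, and must show that $x_va=0$.

First we show that $x_v\omega^{k-1}a^2=0$. For $s\in\F$ consider the symmetric form $Q_s(b,c)=(\omega+sx_v)^kbc$ on $H_i$. As $\dim C_n(T)$ is minimal for our pair, no $Q_s$ has larger rank than $Q_0$. Let $W$ be a complement to the radical of $Q_0$. Then the Gram determinant of $Q_s$ on $W\oplus\F a$ vanishes for all $s$. The row and the column of $a$ are divisible by $s$, so the coefficient of $s$ in this determinant is $\det(Q_0|_W)\cdot k\,x_v\omega^{k-1}a^2$. The first two factors are nonzero, and the claim follows.

Next let $D=H(\st(v,T))$. This is a quotient of $H$, and a product $x_vb$ in $H$ depends only on the image $\bar b\in D$. By (\ref{eq:star}) and the symmetry of the $h$-vector of the link, the maps
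\[
\omega^{k+1}:D_{i-1}\to D_n,\qquad \omega^{k-1}:D_i\to D_{n-1}
\]
are bijective. In particular $\omega D_{i-1}$ has codimension $h_i-h_{i-1}\le1$ in $D_i$.

If $\bar a=\omega b$ with $b\in D_{i-1}$, then $\omega^{k+1}b=0$. So $b=0$, and $x_va=0$. Otherwise $D_i=\F\bar a+\omega D_{i-1}$, and therefore $D_{n-1}=\F\omega^{k-1}\bar a+\omega^kD_{i-1}$. The element $x_va$ kills the first summand by the first step, and the second because $\omega^ka=0$. So $x_va\,H_{n-1}=0$, and $x_va=0$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We use induction on $d=\dim K+1$. For $d\le1$ the complex $\sd K$ is $\{\emptyset\}$ or two points, and is SL. Let $d\ge2$.

List the faces of $K$ with at least two vertices as $F_1,\dots,F_m$, in weakly decreasing order of size. Put $K^0=K$ and $K^j=\Stellar(F_j,K^{j-1})$, with new vertex $v_j$. A face of $K^j$ consists of a face $G\in K\setminus\{F_1,\dots,F_j\}$ together with the new vertices of a chain of faces among $F_1,\dots,F_j$ that contain $G$. Thus $K^m=\sd K$, and the link $\Lambda_j=\lk(F_j,K^{j-1})$ is isomorphic to $\sd\lk(F_j,K)$. By induction every $\Lambda_j$ is SL.

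Fix $n$, noting that $n\geq2$, and let $F_1,\dots,F_q$ be the faces with at least $n$ vertices. Let $j\le q$ and $r=|F_j|$. The sphere $\partial F_j$ is SL, since $H(\partial F_j)\cong\F[x]/(x^r)$. So $\lk(v_j,K^j)=\partial F_j*\Lambda_j$ is SL by part (1). Its $h$-polynomial is $1+t+\dots+t^{r-1}$ times that of $\Lambda_j$. Since $r>i$, it satisfies $h_i-h_{i-1}=h_i(\Lambda_j)$. This is at most $1$, because $\dim\Lambda_j+1=d-r\le i$. Hence Lemma \ref{lem:vertex} applies to the vertex $v_j$ of $K^j$.

Now let $A$ be the polynomial ring on all vertices of $\sd K$. Take one pair $(\Theta,\omega)$ that is generic for all the $K^j$, and put $U_j=(I_{K^j},\Theta,\omega^k)_n$. For $1\le j\le q$ the lemma says that $U_j$ contains $(x_{v_j})_n$. Deleting $v_j$ from $K^j$ leaves the faces of $K^{j-1}$ not containing $F_j$, that is, $I_{K^j}+(x_{v_j})=I_{K^{j-1}}+(x_{F_j})$. Therefore
\[
U_j=U_{j-1}+(x_{F_j})_n\qquad(1\le j\le q).
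\]
So $U_q$ contains $U_0$ and all $x_G$ with $G\in K$, $|G|=n$. By (a), $U_q=A_n$, which means that $C_n(K^q)=0$. Applying Proposition \ref{prop:stellar} to the remaining subdivisions gives $C_n(\sd K)=0$. This holds for every $n$, so $\sd K$ is SL.
\end{proof}

\section{Strong-Lefschetz and connected sum}\label{sec:sum}

Let the homology $(d-1)$-spheres $K$ and $L$ intersect exactly in a common facet $\sigma=\{1,\dots,d\}$ and its faces, so that $K\#L=(K\cup L)\setminus\{\sigma\}$. As in \cite[Section 6]{BN}, we compare $H(K\#L)$ with $H(K)\oplus H(L)$ in positive degrees. We glue the given SL pairs explicitly, so no generic choice is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
An SL pair over $\F_2$ remains one over $\F_4$, so assume $|\F|>2$. Let $Y$ be the span of the variables of $K$ outside $\sigma$, and define $Y'$ similarly for $L$. By (a) we may normalize the SL pairs of $K$ and $L$ as
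\[
\Theta_K=(x_j-y_j)_{j\le d},\qquad \Theta_L=(x_j-y'_j)_{j\le d},
\]
with $y_j,\omega_K\in Y$ and $y'_j,\omega_L\in Y'$. By (b) there are nonzero scalars $\alpha,\beta$ with
\[
y_1\cdots y_d=\alpha\,\omega_K^d\ \text{ in }H(K),\qquad y'_1\cdots y'_d=\beta\,\omega_L^d\ \text{ in }H(L).
\]
Rescaling the variable $x_1$ in $\F[L]$ gives another SL pair, in which $y'_1$ and $\beta$ are multiplied by any chosen nonzero scalar. So we may assume that $\alpha\ne\beta$.

Put $\Theta=(x_j-y_j-y'_j)_{j\le d}$, $\omega=\omega_K+\omega_L$ and $H=\F[K\#L]/(\Theta)$. The algebra $H$ is generated by $Y$ and $Y'$, and $YY'=0$ in it. Every nonface of $K$ on the vertices of $K$ has a vertex outside $\sigma$. Its monomial therefore has the same value in $H$, namely zero, whether we substitute $y_j+y'_j$ or $y_j$ for each $x_j$. So the identity on $Y$ extends to a ring map $H(K)\to H$, and likewise for $L$. Together these give a surjection of $\F[\omega]$-modules
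\[
H(K)_{>0}\oplus H(L)_{>0}\longrightarrow H_{>0},
\]
where $\omega$ acts on the two summands as $\omega_K$ and $\omega_L$. Hence $C_n(H)=0$ for all $n>d/2$ other than $n=d$.

Finally, $H_d$ is spanned by $\omega_K^d$ and $\omega_L^d$, and in $H$ we have
\[
\alpha\,\omega_K^d+\beta\,\omega_L^d=x_\sigma=0,\qquad \omega_K^d+\omega_L^d=\omega^d .
\]
As $\alpha\neq\beta$, both $\omega_K^d$ and $\omega_L^d$ are multiples of $\omega^d$. So $C_d(H)=0$ as well, and $(\Theta,\omega)$ is an SL pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adiprasito} K. Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{AH} K. Adiprasito and J. Hakavuori, \emph{Of links and rings}, arXiv:2612.37506.

\bibitem{APP} K. Adiprasito, S. A. Papadakis and V. Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

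\bibitem{AY} K. Adiprasito and G. Yashfe, \emph{The partition complex: an invitation to combinatorial commutative algebra}, arXiv:2008.01044.

\bibitem{BN} E. Babson and E. Nevo, \emph{Lefschetz properties and basic constructions on simplicial spheres}, J. Algebraic Combin. \textbf{31} (2010), 111--129. Our references are to the February 2008 version, arXiv:0802.1058.

\bibitem{BP} J. B\"ohm and S. A. Papadakis, \emph{Weak Lefschetz property and stellar subdivisions of Gorenstein complexes}, Australas. J. Combin. \textbf{76} (2020), 266--287.

\bibitem{EI} J. Emsalem and A. Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem{GS} A. V. Geramita and H. K. Schenck, \emph{Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra \textbf{204} (1998), 116--128.

\bibitem{IMMSW} A. Iarrobino, P. Macias Marques, C. McDaniel, A. Seceleanu and J. Watanabe, \emph{Cohomological blow ups of graded Artinian Gorenstein algebras along surjective maps}, arXiv:2109.05065.

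\bibitem{KX} K. Karu and E. Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

\bibitem{KN} M. Kubitzke and E. Nevo, \emph{The Lefschetz property for barycentric subdivisions of shellable complexes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6151--6163.

\bibitem{McMullen} P. McMullen, \emph{The numbers of faces of simplicial polytopes}, Israel J. Math. \textbf{9} (1971), 559--570.

\bibitem{Murai} S. Murai, \emph{Algebraic shifting of strongly edge decomposable spheres}, arXiv:0709.4518.

\bibitem{MY} S. Murai and K. Yanagawa, \emph{Squarefree $P$-modules and the $\mathbf{cd}$-index}, arXiv:1310.3888.

\bibitem{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Stanley80} R. P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

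\bibitem{StanleyBook} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, Boston, 1996.

\bibitem{Watanabe} J. Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987), 303--312.

\end{thebibliography}
\end{document}
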